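\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Gaps in Equilibrium Measures on Polytopes]{Gaps in the Support of Riesz
Equilibrium Measures \\ on Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For integer~$s$, the Riesz $s$-equilibrium measure of a convex polytope in~$\R^d$
is supported in the $(s+1)$-skeleton. Kryvonos and Matzke conjectured that it fills
this skeleton. We disprove the conjecture for all~$d \geq 3$ and~$-1 \leq s \leq d-3$,
within every affine class of polytopes.
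The logarithmic equilibrium measure of the $d$-dimensional cube is shown to fill
the edges if and only if~$d \leq 4$.
For fixed~$s \geq 0$ and large~$d$, the support on the cube lies within
distance~$O(1/d)$ of the vertices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}
A unit charge on a conductor spreads out so as to minimize its energy.
For a parameter~$s>-2$, the {\em Riesz kernel} is
\[ K(r) = \frac{r^{-s}}{s} \quad (s \neq 0)\:, \qquad K(r) = -\log r \quad (s=0)\:. \]
Let~$E \subset \R^d$ be a convex polytope with non-empty interior, and let~$s<d$.
The {\em equilibrium measure}~$\mu_E$ is the unique minimizer of the {\em energy}
\[ I(\mu) = \int_E \int_E K\big(|x-y|\big)\, d\mu(x)\, d\mu(y) \]
among Borel probability measures on~$E$. We denote the union of the $k$-dimensional
faces of~$E$ by~$F_k(E)$ and call it the {\em $k$-skeleton}.

In the Newtonian case~$s=d-2$, the charge covers the whole boundary.
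A weaker repulsion drives it to faces of lower dimension.
Kryvonos and Matzke~\cite{KM} proved that
\[ \supp \mu_E \subset F_{s+1}(E) \qquad \text{for all integers } -1 \leq s \leq d-2 \:. \]
Supported by numerical experiments of Womersley on the three-dimensional cube,
they proposed the following statement (the second assertion
of~\cite[Conjecture~1.4]{KM}).
\begin{quote}
{\em Conjecture}: If~$E$ is a convex polytope and~$-1 \leq s \leq d-2$ is an integer, then
\[ \supp \mu_E = F_{s+1}(E) \:. \]
\end{quote}
Our first result shows that, for~$d \geq 3$, the Newtonian exponent is the only one
for which this is true. Restricting the combinatorial type of~$E$ does not help.

\begin{Thm} \label{thm1}
Let~$d \geq 3$, and let~$s$ be an integer with~$-1 \leq s \leq d-3$.
Every convex $d$-dimensional polytope has an image~$E$ under an invertible affine map
such that
\[ \supp \mu_E \neq F_{s+1}(E) \:. \]
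\end{Thm} \noindent
For example, there are tetrahedra and parallelepipeds in~$\R^3$ whose logarithmic
equilibrium measure misses part of an edge.

The polytopes in our proof are very flat, so one might hope to save the conjecture
for regular polytopes. The next theorem confirms the numerical observation in
dimension three, and it locates the dimension where the picture changes.

\begin{Thm} \label{thm2}
Let~$Q=[-1,1]^d$ with~$d \geq 2$, and let~$s=0$. Then~$\supp \mu_Q = F_1(Q)$
if and only if~$d \leq 4$.
\end{Thm} \noindent
In high dimensions, the cube is a counterexample for every integer~$s \geq 0$, and
almost all of the skeleton is empty:

\begin{Thm} \label{thm3}
For every real~$s \geq 0$ there are constants~$C$ and~$d_0$ such that, for~$d \geq d_0$,
every point of~$\supp \mu_Q$ lies within distance~$C/d$ of a vertex of~$Q$.
\end{Thm} \noindent
The first assertion of~\cite[Conjecture~1.4]{KM} concerns the Hausdorff dimension
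of the support. It is a separate question, which we do not address.

Section~\ref{seccontext} reviews related work, and Section~\ref{secprelim} states the
known facts that we use. In Section~\ref{secflat} we prove Theorem~\ref{thm1} by
compressing a polytope in one direction. Section~\ref{seccube} reduces the logarithmic
problem on the cube to a single edge. The two halves of Theorem~\ref{thm2} are then
proved in Sections~\ref{secnogap} and~\ref{secgap}.
Section~\ref{secvertex} contains the proof of Theorem~\ref{thm3}.

\section{General Mathematical Context} \label{seccontext}
General references for Riesz energies are~\cite{BHS, landkof}.
For~$d-2<s<d$, the support of the equilibrium measure contains the interior of the
conductor~\cite{wallin}, whereas for~$s \leq d-2$ it lies in the outer boundary.
At the other end of the scale, Bj\"orck~\cite{bjorck} showed that the support is finite
if~$s<-2$. The work closest to ours is~\cite{KM}, which treats the intermediate
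exponents on polytopes by means of superharmonicity on faces.

Below the Newtonian exponent the {\em maximum principle} is no longer available, and
it becomes difficult to decide which part of the boundary is charged.
Hardin, Saff and Stahl~\cite{HSS} showed that the logarithmic equilibrium measure of a
set of revolution in~$\R^3$ can miss part of the outer boundary.
Their argument uses rotational symmetry to pass to a planar problem.
The proof of Theorem~\ref{thm1} needs no symmetry. It compares a flat polytope with
its shadow, by weak convergence if~$s \leq d-4$, and to first order in the thickness
if~$s=d-3$.

For Theorem~\ref{thm2} we adapt two ideas from logarithmic potential theory with
{\em external fields} on an interval. The first is that a convexity property of the
field rules out gaps (see~\cite[Chapter~IV]{ST} and~\cite{benko}).
The second is that a gap must exist if the signed solution of the equilibrium equation
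fails to be positive (see~\cite{KD}).
In our setting, the field on one edge is generated by the unknown measure on the
other edges, and it is singular at the vertices. We therefore prove both criteria
directly for the kernel, summed over all edges.

\section{Preliminaries} \label{secprelim}
The {\em potential} of a measure~$\mu$ is~$U^\mu(x)=\int K(|x-y|)\, d\mu(y)$.
We write~$W(E)=I(\mu_E)$. For existence and uniqueness of~$\mu_E$ and for the
following Euler--Lagrange conditions of Frostman, see~\cite[Sections~4.1, 4.2 and~4.4]{BHS}.

\begin{Prp} \label{prpEL}
Let~$-2<s<d$. Then
\begin{align}
U^{\mu_E} &\leq W(E) &&\text{on~$\supp \mu_E$} \:, \label{EL1} \\
\int U^{\mu_E}\, d\nu &\geq W(E) &&\text{for every probability measure~$\nu$
on~$E$ with~$I(\nu)<\infty$} \:. \label{EL2}
\end{align}
\end{Prp} \noindent
If~$s=0$, then~\eqref{EL2} implies that~$U^{\mu_E} \geq W(E)$ almost everywhere on
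each segment in~$E$. We also need~\cite[Theorem~1.1]{KM}:

\begin{Thm} \label{thmKM}
If~$k \in \{0, \ldots, d-1\}$ and~$-2<s \leq k-1$, then~$\supp \mu_E \subset F_k(E)$.
\end{Thm}

The Newtonian case of the conjecture is classical. We recall the argument.
\begin{Lemma} \label{lemmanewton}
If~$d \geq 2$ and~$s=d-2$, then~$\supp \mu_E = \partial E$.
\end{Lemma}
\begin{proof}
The support lies in~$\partial E$, and~$U^{\mu_E}$ is harmonic off the support.
By the maximum principle, $U^{\mu_E} \leq W(E)$ everywhere, so~\eqref{EL2} gives
equality in the interior of~$E$. If a boundary point were missing from the support,
the complement of the support would be connected, and the potential would equal~$W(E)$
there. But at infinity it tends to~$0<W(E)$ if~$d \geq 3$, and to~$-\infty$ if~$d=2$.
\end{proof}

\section{The Flattening Method} \label{secflat}
Let~$E$ be a convex polytope, $d \geq 3$ and~$-1 \leq s \leq d-3$.
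Given a non-zero vector~$v$, we apply an invertible linear map sending~$v$ to the last
coordinate vector, and we write points as~$(y,z) \in \R^{d-1} \times \R$. Then
\[ E = \big\{ (y,z) \::\: y \in E_0,\; f_-(y) \leq z \leq f_+(y) \big\} \:, \]
where the {\em shadow}~$E_0$ is a convex polytope in~$\R^{d-1}$ and the functions~$f_\pm$
are continuous. For~$\eps>0$ we set
\[ E_\eps = \big\{ (y, \eps z) \::\: (y,z) \in E \big\} \:. \]
We identify~$E_0$ with~$E_0 \times \{0\}$ and write~$\mu_\eps$ for the equilibrium
measure of~$E_\eps$. A measure on~$E_0$ can be {\em lifted} to the graph of~$\eps f_+$
or~$\eps f_-$, and lifting does not decrease distances.

\begin{Lemma} \label{lemmaconv}
We have~$W(E_\eps) \leq W(E_0)$, and~$\mu_\eps \to \mu_0$ weakly as~$\eps \searrow 0$.
\end{Lemma}
\begin{proof}
The inequality follows by lifting~$\mu_0$. Any weak limit of the~$\mu_\eps$ is supported
in~$E_0$. By lower semicontinuity, its energy is at most~$W(E_0)$, so it equals~$\mu_0$.
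\end{proof}

\subsection{The Case~$s \leq d-4$}
\begin{Prp} \label{prpeasy}
Assume that~$s \leq d-4$. Let~$p$ be a vertex of~$E$, and let~$v$ point from~$p$ to an
interior point of~$E$. Then, for small~$\eps$, the corresponding vertex~$p_\eps$
of~$E_\eps$ is not in~$\supp \mu_\eps$.
\end{Prp}
\begin{proof}
The projection~$p_0$ of~$p$ is an interior point of~$E_0$. In~$\R^{d-1}$ the kernel is
strictly superharmonic, because
\[ \Delta K(|y|) = (s+3-d)\, |y|^{-s-2} < 0 \:. \]
Let~$\nu$ be the uniform distribution on a ball in~$E_0$ centered at~$p_0$.
The mean value inequality and~\eqref{EL2} give
\[ U^{\mu_0}(p_0) > \int U^{\mu_0}\, d\nu \geq W(E_0) \:. \]
Suppose that~$p_\eps \in \supp \mu_\eps$ along a sequence~$\eps \searrow 0$.
Then lower semicontinuity of the kernel, \eqref{EL1} and Lemma~\ref{lemmaconv} yield
\[ U^{\mu_0}(p_0) \leq \liminf U^{\mu_\eps}(p_\eps) \leq W(E_0) \:, \]
a contradiction.
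\end{proof}

\subsection{The Case~$s=d-3$}
Now~$s \geq 0$, and the kernel is Newtonian in~$\R^{d-1}$.
The potential of~$\mu_0$ is constant on~$E_0$, so weak convergence alone is not enough.
We arrange for one facet to be vertical, which produces an effect of order~$\eps$.

Choose two facets which meet in a $(d-2)$-face~$R$, with outer normals~$n_1$ and~$n_2$.
Since~$d \geq 3$, there is a facet~$G$ whose normal~$n_3$ is not in the span of~$n_1, n_2$.
We choose~$v$ with
\[ v \cdot n_1 = v \cdot n_2 = 1 \qquad \text{and} \qquad v \cdot n_3 = 0 \:. \]
Then~$R$ lies on the graph of~$f_+$, and its relative interior projects injectively
into the interior of~$E_0$. The facet~$G$ projects onto a facet~$G_0$ of~$E_0$,
and~$f_+>f_-$ on the relative interior of~$G_0$.

\begin{Prp} \label{prpcrit}
For small~$\eps$, the face~$R_\eps$ of~$E_\eps$ corresponding to~$R$ is not contained
in~$\supp \mu_\eps$.
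\end{Prp}
\begin{proof}
We first construct two test measures.
Let~$\lambda$ be the uniform distribution on a closed $(d-2)$-ball in the relative
interior of the projection of~$R$. Let~$V$ be a compact neighborhood of this ball in the
interior of~$E_0$. We denote the harmonic measure of~$E_0$ with pole~$y$ by~$\omega_y$
and set~$\omega=\int \omega_y\, d\lambda(y)$. This is a probability measure
on~$\partial E_0$. Superharmonicity of the kernel gives
\begin{equation} \label{balayage}
U^\omega \leq U^\lambda \qquad \text{on~$\R^{d-1}$} \:.
\end{equation}
Since~$s<d-2$, the potential~$U^\lambda$ is bounded above, so~$\lambda$ and~$\omega$ have
finite energy. By reflection and Hopf's lemma, $\omega$ has a positive continuous density
on the relative interior of~$G_0$.

A $(d-2)$-face of~$E$ which is not contained in~$G$ meets~$G$ in dimension at most~$d-3$.
Hence there is a point~$y_0$ in the relative interior of~$G_0$ which is not in the
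projection of any such face. We choose an open ball~$O \subset \R^{d-1}$ around~$y_0$ which
avoids these projections and is so small that the closed $(d-2)$-ball~$S$ of twice the
radius around~$y_0$, taken in the affine hull of~$G_0$, lies in the relative interior of~$G_0$.
By Theorem~\ref{thmKM},
\begin{equation} \label{inG}
(y,z) \in \supp \mu_\eps \;\text{ and }\; y \in O \qquad \Longrightarrow \qquad y \in G_0 \:.
\end{equation}
Let~$\tau \leq \omega$ be a positive multiple of Lebesgue measure on~$S$.
We define~$\nu_\eps$ by lifting~$\omega-\tau/2$ to the graph of~$\eps f_-$
and~$\tau/2$ to the graph of~$\eps f_+$. Moreover, $\lambda_\eps$ is the lift
of~$\lambda$ to~$R_\eps$. Both are probability measures on~$E_\eps$ of finite energy.

To compare their potentials, we introduce
\[ \Lambda_t(r) = K(r) - K\big( \sqrt{r^2+t^2} \big) \:. \]
This function is non-negative, increasing in~$t$ and decreasing in~$r$. It satisfies
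\begin{equation} \label{scaling}
\Lambda_{\eps t}(\eps r) = \eps^{3-d}\, \Lambda_t(r) \qquad \text{and} \qquad
\Lambda_t(r) \leq \tfrac{1}{2}\, t^2\, r^{1-d} \:.
\end{equation}
In particular, $\Lambda_t(|\cdot|)$ is integrable over~$\R^{d-2}$.
Let~$2\gamma>0$ be the minimum of~$f_+-f_-$ on~$S$, and let~$M=\max f_+ - \min f_-$.
Consider a point~$Y=(y,z) \in E_\eps$. For every~$y' \in S$, at least one of the two lifts
of~$y'$ has vertical distance at least~$\gamma \eps$ from~$Y$. Therefore,
\begin{align*}
U^{\nu_\eps}(Y) &\leq U^\omega(y) - \frac{1}{2} \int \Lambda_{\gamma \eps}\big(|y-y'|\big)\, d\tau(y') \:, \\
U^{\lambda_\eps}(Y) &\geq U^\lambda(y) - \int \Lambda_{M \eps}\big(|y-y'|\big)\, d\lambda(y') \:.
\end{align*}
By~\eqref{scaling}, there are constants~$c, C>0$ with the following properties for
small~$\eps$. The first integral is at least~$2c\eps$ if~$y \in O \cap G_0$, as one sees by
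integrating only over~$|y-y'| \leq \eps$. The second integral is at most~$C \eps$ for
all~$y$, and at most~$C \eps^2$ if~$y \notin V$.

Now assume that~$R_\eps \subset \supp \mu_\eps$. Then~\eqref{EL1} and~\eqref{EL2} imply that
\[ \int U^{\mu_\eps}\, d\lambda_\eps \leq W(E_\eps) \leq \int U^{\mu_\eps}\, d\nu_\eps \:. \]
Using Fubini's theorem, \eqref{balayage} and~\eqref{inG}, we obtain
\[ 0 \leq \frac{1}{\eps} \int \big( U^{\nu_\eps} - U^{\lambda_\eps} \big)\, d\mu_\eps
\leq -c\, \mu_\eps(O \times \R) + C\, \mu_\eps(V \times \R) + C \eps \:. \]
Lemma~\ref{lemmanewton}, applied in~$\R^{d-1}$, gives~$\mu_0(V)=0$ and~$\mu_0(O)>0$.
Since~$V$ is closed and~$O$ is open, Lemma~\ref{lemmaconv} shows that the right side is
negative for small~$\eps$.
\end{proof}

Propositions~\ref{prpeasy} and~\ref{prpcrit} together prove Theorem~\ref{thm1}.

\section{The Logarithmic Potential on an Edge of the Cube} \label{seccube}
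In this and the next two sections, $s=0$, $\mu=\mu_Q$ and~$W=W(Q)$.
The measure~$\mu$ has no atoms and lives on the~$N=d\, 2^{d-1}$ edges.
By uniqueness, it is invariant under the symmetries of~$Q$.
Hence there is an atomless probability measure~$m$ on~$[0,1]$ with the following property.
On each edge, parametrized by its free coordinate, $N\mu$ is the distribution of~$\pm y$,
where~$y$ has distribution~$m$ and the sign is fair. We set
\[ u(X) = U^\mu(x,1,\ldots,1) \qquad \text{with} \qquad X=x^2 \in [0,1] \:. \]
To a point~$Y \in Q$ we associate
\[ a = |Y_1| \:, \qquad c = \sum_{i=2}^d (1-Y_i)^2 \:, \qquad w = \big(a+i\sqrt{c} \,\big)^2 \:. \]
After averaging over the sign of~$Y_1$, this point contributes~$-\frac12 \log |X-w|$ to~$u$.
Sorting the edges by their direction and by the number~$j$ of fixed coordinates~$Y_i=-1$
with~$i \geq 2$, we get
\[ N u(X) = \int \Sigma_y\big[ -\tfrac12 \log|X-w| \big]\, dm(y) \:, \]
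where for a function~$\phi(a,c)$ we write
\begin{equation} \label{Sigma}
\Sigma_y[\phi] = \sum_{j=0}^{d-1} \binom{d-1}{j} \phi(y,4j)
+ (d-1) \sum_{j=0}^{d-2} \binom{d-2}{j} \sum_\pm \phi\big(1,(1 \pm y)^2+4j \big) \:.
\end{equation}
We call~$\phi(y,0)$ the {\em own} term and~$\phi(1,(1\pm y)^2)$ the {\em adjacent} terms.
All other terms have~$c \geq 4$ and are called {\em remote}.
Since~$m$ has no atoms, we may always assume that~$0<y<1$.

Away from the support, $2N u' = -\int \Sigma_y[H]\, dm$, where
\begin{equation} \label{Hdef}
H = H(X;a,c) = \re \frac{1}{X-w} = \frac{\xi}{\xi^2+4a^2c} \qquad \text{with} \qquad
\xi = X+c-a^2 \:.
\end{equation}
For remote terms we have~$\xi \geq 3$. We will often use the function
\[ g(c) = -H(0;1,c) = \frac{1-c}{(1+c)^2} \:, \]
which decreases on~$[0,3]$ from~$1$ to~$-1/8$ and increases afterwards.

\section{Ruling out Gaps in Dimension at Most Four} \label{secnogap}
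We show that, in a gap, the potential would drop below~$W$. This rests on two
inequalities for the kernel.

\begin{Lemma} \label{lemmaA}
Let~$A=-\partial_X \big((1-X) H \big)$. If~$d \leq 4$, then~$\Sigma_y[A]>0$
for all~$X \in [0,1)$ with~$X \neq y^2$.
\end{Lemma}
\begin{proof}
Set~$R=1-X$ and~$\delta=X-y^2$. The own term is
\[ A_0 = \frac{1-y^2}{\delta^2} > 0 \:. \]
The remote terms are positive, because~$\partial_X H \leq 1/(\xi^2+4a^2c)$ and~$\xi>R$.
It therefore suffices to show that the two adjacent terms add up to more than~$-A_0/3$.

Let~$\eta=\pm y$, $\rho=1-\eta$, $a=1$ and~$c=\rho^2$. With~$D=(c-R)^2+4c$, we have
\[ A = \frac{c\,(D-8R)}{D^2} \qquad \text{and} \qquad
D-\delta^2 = 4\rho\, \big(\rho^2+R\,(1-\rho) \big) \geq 4R\ell \:, \]
where~$\ell=\rho\,(1-\rho+\rho^2)$ and we used that~$R \leq 1$.
If~$A<0$, then~$D<8R$, and hence~$\ell<2$. Maximizing over~$D$ gives
\[ -A\, \delta^2 \leq c\; \frac{(D-4R\ell)(8R-D)}{D^2} \leq c\; \frac{(2-\ell)^2}{8\ell} \:. \]
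Since~$(1-y^2)\, \ell = c\,(1+\eta^3)$, it follows in all cases that~$A \geq -\psi(\eta)\, A_0$ with
\[ \psi(\eta) = \frac{\max\big(n(\eta),0\big)^2}{8\,(1+\eta^3)} \:, \qquad
n(\eta) = 2-\ell = 1+2\eta-2\eta^2+\eta^3 \:. \]

It remains to check that~$\psi(y)+\psi(-y)<1/3$. If~$n(-y)>0$, then~$y<0.36$, and
\[ \psi(y)+\psi(-y) \leq \frac{n(y)^2+n(-y)^2}{8\,(1-y^3)}
= \frac{1+8y^4+y^6}{4\,(1-y^3)} < 0.3 \:. \]
Otherwise, $\psi(-y)=0$. Put~$t=1+y^3$. From~$y(1-y) \leq \min\big(1/4, (1-y^3)/3 \big)$ we get
\[ n(y) = t+2y\,(1-y) \leq \min \Big( t+\frac12,\; \frac{t+4}{3} \Big) \:. \]
Using the first bound for~$t \leq 5/4$ and the second for~$t \geq 5/4$, we find
that~$n(y)^2/t \leq 49/20$. Thus~$\psi(y) \leq 49/160<1/3$.
\end{proof}

\begin{Lemma} \label{lemmaB}
If~$d \leq 4$, then~$\Sigma_y[-H]>0$ at~$X=0$.
\end{Lemma}
\begin{proof}
Here~$-H=(a^2-c)/(a^2+c)^2$. Let~$\rho=1-y$. The own term and the adjacent term
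with~$c=\rho^2$ contribute
\[ y^{-2} + (d-1)\, g(\rho^2) \geq d \:. \]
This is clear if~$\rho \geq 1/2$. For~$\rho \leq 1/2$ we use~$g(c) \geq 1-3c$
and~$y^{-2} \geq 1+2\rho+3\rho^2+4\rho^3$, which bound the left side from below
by~$d+2\rho\,(1-\rho)(1-2\rho)$.

In the first sum of~\eqref{Sigma}, the remote terms satisfy~$-H \geq -1/(4j)$.
In the second sum we use that~$g \geq -1/8$ everywhere, $g(c) \geq -3/25$ for~$c \geq 4$,
and~$g(c) \geq -7/81$ for~$c \geq 8$. For~$d=4$, the remaining terms thus add up to at least
\[ -\Big( \frac34+\frac38+\frac1{12} \Big) - \frac38 - 12 \cdot \frac{3}{25}
- 6 \cdot \frac{7}{81} > -3.6 \:. \]
For~$d \leq 3$, the corresponding sum is greater than~$-1.4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} for~$d \leq 4$]
Let~$S=\{y^2 : y \in \supp m\}$, and assume that~$[0,1] \setminus S$ has a connected
component~$J$. The function~$u$ is smooth on~$J$, so~\eqref{EL2} implies that~$u \geq W$ on~$J$.

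Let~$X_0 \in S$ be an endpoint of~$J$, and let~$P_0$ be the corresponding point of the edge.
Near~$P_0$, the support of~$\mu$ lies on the same edge on the side opposite to the gap or,
if~$P_0$ is a vertex, on edges orthogonal to it. In both cases, support points near~$P_0$
are at least as far from points of the gap as from~$P_0$. The rest of~$\mu$ has a potential
which is continuous at~$P_0$. Hence, by~\eqref{EL1},
\begin{equation} \label{endpoint}
\limsup_{J \ni X \to X_0} u(X) \leq u(X_0) \leq W \:.
\end{equation}

By Lemma~\ref{lemmaA}, the function~$F=(1-X)\, u'$ is strictly increasing on~$J$.
If~$1 \in J$, then~$F(1)=0$. So~$u$ is strictly decreasing on~$J$, whose left endpoint is in~$S$.
If~$0 \in J$, then~$F(0)>0$ by Lemma~\ref{lemmaB}. So~$u$ is strictly increasing on~$J$,
whose right endpoint is in~$S$. In the remaining case, both endpoints are in~$S$,
and~$u'$ changes sign at most once, from negative to positive.
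In each case, \eqref{endpoint} gives~$u<W$ in the interior of~$J$, a contradiction.
Therefore, $S=[0,1]$.
\end{proof}

\section{Gaps in Dimension at Least Five} \label{secgap}
\subsection{A Necessary Condition for Full Support}
We introduce the probability density and the associated average
\[ \theta(x) = \frac{16}{5\pi}\, (1-x^2)^{5/2} \:, \qquad
\la f \ra = \int_{-1}^1 f(x^2)\, \theta(x)\, dx \:. \]
Then~$\la X \ra = 1/8$ and~$\la (1-X)^{-1} \ra = 6/5$. Put~$\beta=1-y^2$.
We recall that the principal value of~$\int_{-1}^1 \sqrt{1-x^2}/(y^2-x^2)\, dx$ equals~$\pi$.
Together with the identity~$(1-X)^2=\beta^2+(y^2-X)(\beta+1-X)$, this gives
\begin{equation} \label{pdef}
p(y) := \mathrm{p.v.} \Big\la \frac{1}{y^2-X} \Big\ra
= \frac65 + \frac85\, \beta + \frac{16}{5}\, \beta^2 \:.
\end{equation}
We set~$\Gamma_d(y) = p(y) - P_d(y) - (d-1)\, J_d(y)$, where
\begin{align*}
P_d(y) &= \sum_{j=1}^{d-1} \binom{d-1}{j} \big\la H(\,\cdot\,;y,4j) \big\ra \:, \\
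J_d(y) &= \sum_{j=0}^{d-2} \binom{d-2}{j} \sum_\pm \big\la H\big(\,\cdot\,;1,(1\pm y)^2+4j \big) \big\ra \:.
\end{align*}

\begin{Lemma} \label{lemmanec}
If~$\supp \mu=F_1(Q)$, then~$\int \Gamma_d\, dm \geq 0$.
\end{Lemma}
\begin{proof}
By Proposition~\ref{prpEL}, $U^\mu=W$ almost everywhere on the edge~$\{(x,1,\ldots,1)\}$.
On this edge we consider, for~$0<\eps<1/2$, the signed measure
\[ \nu_\eps = -\frac{d}{dx} \Big( \frac{x\, \theta(x)}{x^2+\eps^2} \Big)\, dx \:. \]
It is even, has a bounded density and has total mass zero. Therefore,
\begin{equation} \label{zero}
0 = N \int U^\mu\, d\nu_\eps = \int \Sigma_y\big[ U^{\nu_\eps} \big]\, dm(y) \:.
\end{equation}
Integration by parts and a partial fraction decomposition yield
\[ U^{\nu_\eps} = \re \Big\la \frac{X}{(X+\eps^2)(w-X)} \Big\ra
= \re \frac{1}{w+\eps^2} \bigg( w\, \Big\la \frac{1}{w-X} \Big\ra
- \Big\la \frac{\eps^2}{X+\eps^2} \Big\ra \bigg) \:, \]
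with a principal value for the own term. For the own term we have~$w=y^2>0$, so this
expression is at most~$p(y)$. For all other terms, $|w|=a^2+c \geq 1$ and~$|w-X| \geq 1-X$.
Hence the expression converges uniformly to~$-\la H \ra$ as~$\eps \searrow 0$.
Taking this limit in~\eqref{zero} proves the claim.
\end{proof}

\subsection{Proof that the Condition Fails}
\begin{Lemma} \label{lemmaGamma}
If~$d \geq 5$, then~$\Gamma_d(y) \leq -0.03$ for all~$0<y<1$.
\end{Lemma}
\begin{proof}
Let~$\rho=1-y$, so that~$\beta=2\rho-\rho^2$. We begin with three estimates for~$\la H \ra$.

First, let~$a=1$, $c=\rho^2$ and~$R=1-X$. If~$R \leq c$, then~$H \geq 0$. If~$R>c$, then
\[ \frac{1}{-HR} = 1+\frac{c\,(4+c-R)}{R\,(R-c)} \]
is decreasing in~$R$ and equals~$1/g(c)$ at~$R=1$. Thus~$H \geq -g(c)/R$ in both cases, and
\begin{equation} \label{est1}
\big\la H(\,\cdot\,;1,\rho^2) \big\ra \geq -\frac65\, g(\rho^2) \:.
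\end{equation}

Second, let~$a=1$ and~$c=(1+y)^2 \in [1,4]$. Then~$0 \leq \xi \leq c \leq 2\sqrt{c}$,
so~$H$ is increasing in~$X$. It follows that
\begin{equation} \label{est2}
\big\la H\big(\,\cdot\,;1,(1+y)^2\big) \big\ra \geq \frac{y\,(2+y)}{(2+2y+y^2)^2}
\geq \frac{3}{25}\, y\,(2-y) = \frac{3}{25}\, (1-\rho^2) \:.
\end{equation}
For the middle inequality, note that
\[ 25\,(2+y)-3\,(2-y)(2+2y+y^2)^2 = (1-y)\,(26+15y-9y^2-9y^3-3y^4) \geq 0 \:. \]

Third, consider a remote term. Since~$\xi \geq 3$ and~$a \leq 1$,
\[ \frac{1}{H} = X+c+3a^2+\frac{4a^2\,(a^2-X)}{\xi} \leq X+c+3a^2+\frac43\, a^2\, (1-X) \:. \]
Jensen's inequality now gives
\begin{equation} \label{est3}
\la H \ra \geq \Big( c+\frac18+\frac{25}{6}\, a^2 \Big)^{-1} \geq \frac{1}{c+0.3+4a^2} \:.
\end{equation}

We apply these estimates for~$d=5$. Set~$b_j=4j+4.3$ and use that~$1/(b+t) \geq 1/b-t/b^2$.
Rounding all coefficients in the safe direction, we obtain from~\eqref{est3} that
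\[ P_5 \geq \sum_{j=1}^4 \binom4j \frac{1}{b_j-4\beta} \geq 1.264+0.46\, \beta \:. \]
Similarly, the remote terms contribute to~$4J_5$ at least
\[ 4 \sum_{j=1}^3 \binom3j \Big( \frac{1}{b_j+\rho^2} + \frac{1}{b_{j+1}-4\rho+\rho^2} \Big)
\geq 4.575+0.536\, \rho-0.403\, \rho^2 \:. \]
Adding the adjacent terms by means of~\eqref{est1} and~\eqref{est2}, we get
\[ 4J_5 \geq 5.055+0.536\, \rho-0.883\, \rho^2-4.8\, g(\rho^2) \:. \]
The right side is positive, because~$g(\rho^2) \leq 1-\rho^2$.
As all remote terms are positive, we have~$P_d \geq P_5$ and~$J_d \geq J_5>0$ for~$d \geq 5$.
Hence, with~$\tau=\rho\,(1-\rho)$,
\begin{equation} \label{Gammaest}
\Gamma_d \leq \Gamma_5 \leq p(y)+4.8\, g(\rho^2)-6.31-1.34\, \tau \:.
\end{equation}

Finally, inserting~\eqref{pdef} and expanding, one finds the identity
\[ 6+3.2\, \tau-12.8\, \tau^3-p(y)-4.8\, g(\rho^2)
= \frac{8\rho^4\,(1-\rho)}{5\,(1+\rho^2)^2}\; q(\rho) \]
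with
\[ q(\rho) = (7-17\rho+11\rho^2)+\rho^2\,(3-2\rho)(5-4\rho)+8\rho^4\,(1-\rho) \:. \]
The first bracket has negative discriminant, so~$q>0$ on~$[0,1]$.
Therefore, \eqref{Gammaest} gives
\[ \Gamma_d \leq -0.31+1.86\, \tau-12.8\, \tau^3 \:. \]
The maximum of~$1.86\, \tau-12.8\, \tau^3$ over~$\tau \geq 0$
equals~$1.24\, \sqrt{1.86/38.4}<0.28$.
\end{proof}

Lemmas~\ref{lemmanec} and~\ref{lemmaGamma} show that~$\supp \mu \neq F_1(Q)$ if~$d \geq 5$.
This completes the proof of Theorem~\ref{thm2}.

\section{Concentration near the Vertices} \label{secvertex}
\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix~$s \geq 0$ and put~$k=\lceil s \rceil+1$. The constants below depend only on~$s$,
and~$d$ is assumed to be large. We write~$\mu=\mu_Q$ and~$\kappa(t)=K(\sqrt{t})$. Then
\[ \kappa'(t) = -\frac12\, t^{-s/2-1} \qquad \text{and} \qquad
\kappa''(t) = \frac{s+2}{2t}\, |\kappa'(t)| \:. \]
By Theorem~\ref{thmKM}, every point of~$\supp \mu$ has at most~$k$ coordinates different
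from~$\pm 1$. By symmetry, it suffices to consider a support point
\[ x=(x_1,\ldots,x_k,1,\ldots,1) \qquad \text{with} \qquad x_i \in [0,1] \:. \]
Its distance to the vertex~$(1,\ldots,1)$ is at most~$\delta:=\sum_{i \leq k}(1-x_i^2)$.

Let~$x'$ be uniformly distributed on~$[1-1/d,1]^k \times \{1\}^{d-k}$.
This distribution has finite energy because~$s<k$.
Proposition~\ref{prpEL} thus gives~$U^\mu(x) \leq \E\, U^\mu(x')$.
Let~$\sigma_1, \ldots, \sigma_d$ be fair signs, independent of each other and of~$x'$.
Since~$\mu$ is invariant under sign changes, there is a point~$y \in \supp \mu$ with
\begin{equation} \label{compare}
\E \big[ \kappa(A+B)-\kappa(A'+B) \big] \leq 0 \:,
\end{equation}
where
\[ A=\sum_{i \leq k}(x_i-\sigma_i y_i)^2 \:, \qquad
A'=\sum_{i \leq k}(x'_i-\sigma_i y_i)^2 \:, \qquad
B=\sum_{i>k}(1-\sigma_i y_i)^2 \:. \]
The variable~$B \leq 4d$ is independent of~$(A,A')$. Moreover, $A' \leq 4k$
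and~$\E A'-\E A \geq \delta-2k/d$. At least~$d-2k$ of the summands of~$B$ take the
values~$0$ and~$4$ with equal probability. By Hoeffding's inequality, the event~$B<d$
therefore has probability at most~$e^{-d/10}$.

On the event~$B \geq d$ we use convexity and Taylor's theorem,
\begin{align*}
\kappa(A+B) &\geq \kappa(B)+\kappa'(B)\, A \:, \\
\kappa(A'+B) &\leq \kappa(B)+\kappa'(B)\, A'+8k^2\, \kappa''(B) \:.
\end{align*}
With~$C_1=2k+4(s+2)k^2$, it follows that
\[ \E \big[ \kappa(A+B)-\kappa(A'+B) \,\big|\, B \big]
\geq |\kappa'(B)|\, \Big( \delta-\frac{C_1}{d} \Big) \:. \]
On the event~$B<d$, this conditional expectation is at least~$-C_2\, d^k$.
Indeed, $\kappa(A+B) \geq -\frac12 \log(4d)$ and~$\kappa(A'+B) \leq \kappa(A')$,
the density of~$(x'_1,\ldots,x'_k)$ is at most~$d^k$, and~$K(|\cdot|)$ is locally
integrable on~$\R^k$.

If~$\delta \geq (C_1+1)/d$, then the left side of~\eqref{compare} is at least
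\[ \frac{(4d)^{-s/2-1}}{4d} - C_2\, d^k\, e^{-d/10} \:, \]
which is positive for large~$d$. Hence~$\delta<(C_1+1)/d$.
\end{proof}

\end{document}
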